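\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{condpi}{Condition $\pi$}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The density-potential map for interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical density functional theory presupposes that the one-body density of a system of interacting Brownian particles determines the time-dependent external potential acting on it. The known proofs require analyticity in time and do not say which densities can occur. We address both points on the torus for an essentially arbitrary translation-invariant interaction, including hard spheres and the Lennard-Jones potential. The map from potentials to densities is injective, is bi-Lipschitz on bounded sets of suitable Sobolev spaces, and has open range. Every positive density of the right regularity is produced by a unique potential up to a maximal time, which can be finite for hard spheres. We show that there is no breakdown for bounded forces, for dilute systems, or under slow driving.
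\end{abstract}

\maketitle

\section{Introduction}

We study an inverse problem for $n\ge2$ interacting Brownian particles whose joint probability density $P$ solves the \emph{Smoluchowski equation}
\begin{equation}\label{smol}
\frac{\partial P}{\partial t}=\nabla\cdot\big(\nabla P+P\,\nabla(U+\hat V)\big),\qquad \hat V(t,X)=\sum_{i=1}^nV(t,x_i),
\end{equation}
with a given initial state. Here $X=(x_1,\dots,x_n)$ is the configuration, $U$ is a known interaction energy and $V$ is an external potential. Except in Theorem \ref{thm:Rd}, the particles move on the torus $\T^d$. This equation is the basic model for colloidal suspensions, and the interactions most often used in it are singular. For hard spheres, $U$ only takes the values $0$ and $+\infty$.

The observed quantity is the one-body density $\rho=\rho_V$, the law of $x_1$. Integrating out the other particles gives
\begin{equation}\label{bbgky0}
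\frac{\partial\rho}{\partial t}=\Delta\rho+\nabla\cdot(\rho\nabla V+F),\qquad F(t,x_1)=\int P\,\nabla_1U\,dx_2\cdots dx_n,
\end{equation}
which is not a closed equation. Dynamical density functional theory \cite{MT99,AE04,VLW20} and power functional theory \cite{SB13,S22} rest on the premise that $F$ is nevertheless a functional of the past of $\rho$. The premise is justified by inverting the map $V\mapsto\rho_V$, and this raises two questions. Does $\rho_V$ determine $V$, up to a function of time? Given a path of densities $\rho$, is there a $V$ with $\rho_V=\rho$?

In equilibrium these questions are classical \cite{CCL84}. Out of equilibrium, Chan and Finken \cite{CF05} adapted the argument of Runge and Gross \cite{RG84} from quantum mechanics. Klatt, Bair, L\"owen and Wittmann \cite{KBLW24} gave a rigorous version and identified the boundary conditions it needs. These proofs compare Taylor coefficients at $t=0$ and so assume analyticity in time. This excludes a potential that is switched on after a delay. It is also ill suited to hard spheres, whose correlation functions contain half-integer powers of $t$ \cite{AF82}. Potentials producing a prescribed flow are computed by iteration in \cite{HRS19}. To our knowledge, both uniqueness without analyticity and existence have remained open.

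Some neighbouring problems are better understood. For the Schr\"odinger equation, singular potentials obstruct the Taylor method \cite{FLLS16}, and Lauritsen, Lewin and Oldenburg have recently proved existence and uniqueness on the torus, first for data analytic in space \cite{LLOa,LLOb} and then in Sobolev spaces \cite{LLOc}. The Vlasov-Poisson system is treated in analytic spaces in \cite{LB26}. Diffusions whose drift contains a conditional expectation that steers a marginal law are studied, for regular forces, in \cite{JLR10,CLP23}. None of these results applies to (\ref{smol}) with a hard core.

Our starting point is the stability analysis of Nickl, Pavliotis and Ray \cite{NPR25} for the McKean-Vlasov equation. They subtract two Fokker-Planck equations so that the difference of the potentials appears under the operator $\nabla\cdot(\rho\nabla\,\cdot)$, and they invert this operator at each time. They also bound the forward map by relative entropy and Gronwall's inequality. (The same elliptic operator is used in \cite{vL99}.) Applied to (\ref{bbgky0}), the inversion gives
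\[
\|\nabla(V-V_0)\|_{L^2}\lesssim\|\partial_t(\rho_V-\rho_{V_0})\|_{H^{-1}}+\|\rho_V-\rho_{V_0}\|_{H^1}+\|F_V-F_{V_0}\|_{L^2}.
\]
Unlike in the mean field setting, the last term is not observed. We control it by the forward estimate, which is in turn driven by the left-hand side. For bounded forces, Pinsker's inequality closes this loop. For hard spheres it cannot, because $F$ is then an integral of $P$ over a surface of measure zero.

The new ingredient is Lemma \ref{lem:force}. In coordinates relative to one particle, $F(x)$ is obtained from the state at $x$ by applying \emph{one fixed} linear functional on a weighted $H^1$ space. Any such functional is small up to an $L^2$ remainder. Hence for every translation-invariant interaction, however singular,
\[
\|Ff\|_{L^2}\le\eta\|\nabla f\|_{L^2(\pi)}+C_\eta\|f\|_{L^2(\pi)}\qquad\text{for all }\eta>0,
\]
where $\pi\propto e^{-U}$ and $P=f\pi$. The unobserved term can then be absorbed by the dissipation. For higher regularity we differentiate only along simultaneous translations of all particles. This device goes back to \cite{FHHS02}, and \cite{LLOa} likewise handles the Coulomb interaction through regularity in one direction.

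We obtain uniqueness with a two-sided Lipschitz estimate (Theorem \ref{thm:stab}), and existence up to a maximal time (Theorem \ref{thm:ex}). At this level of generality the maximal time can be finite. Theorem \ref{thm:glob} rules out breakdown in three regimes, and Theorem \ref{thm:Rd} proves uniqueness on $\R^d$ for bounded forces. We do not treat walls or hydrodynamic interactions, and our constants depend on $n$. We also do not know whether breakdown can occur for the Lennard-Jones interaction.

\section{Main results}

\subsection{Notation}

We fix $T>0$ and an integer $k>d/2$. The torus $\T^d=\R^d/\mathbb Z^d$ carries Lebesgue measure, and $H^s=H^s(\T^d)$. For integer $j\ge0$ we use the norm $\|g\|^2_{H^j}=\sum_{|\alpha|\le j}\|\partial^\alpha g\|_{L^2}^2$. The gradient in $x_i$ is $\nabla_i$, and for functions of $X$ the symbol $\nabla$ denotes the full gradient. We abbreviate $L^2([0,t];B)$ to $L^2_tB$. The parabolic space $\cY^j_t$ has norm
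\[
\|r\|_{\cY^j_t}=\|r\|_{L^2_tH^{j+1}}+\|\partial_tr\|_{L^2_tH^{j-1}},
\]
and $\cY^j_T\hookrightarrow C([0,T];H^j)$. Potentials on the torus are normalised by $\int V(t,x)dx=0$. We write $\cV$ for the space of such potentials with $\|\nabla V\|_{L^2_TH^k}<\infty$.

\subsection{The Smoluchowski equation with a singular interaction}

The interaction enters only through its Gibbs density $\pi\propto e^{-U}$, on which we make the following standing assumption.

\begin{condpi}
The probability density $\pi$ on $\T^{dn}$ is invariant under permutations of the particles and under the translations $X\mapsto(x_1+z,\dots,x_n+z)$. The set $\Omega=\{\pi>0\}$ is open, and $\pi$ and $1/\pi$ are locally bounded on $\Omega$.
\end{condpi}

This covers hard spheres, square wells, periodised Lennard-Jones and repulsive Coulomb potentials, and many-body forces. No regularity of $\partial\Omega$ is required. The Hilbert space
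\[
H^1(\pi)=\{f\in H^1_{loc}(\Omega):f,|\nabla f|\in L^2(\pi)\}
\]
is densely embedded in $L^2(\pi)$. Writing $P=f\pi$, we understand (\ref{smol}) as
\begin{equation}\label{weak}
\langle\partial_tf,\psi\rangle+\int(\nabla f+f\nabla\hat V)\cdot\nabla\psi\;\pi=0\quad\text{for all }\psi\in H^1(\pi),\qquad f(0)=\fin,
\end{equation}
with $f\in L^2_TH^1(\pi)$ and $\partial_tf\in L^2_TH^1(\pi)^*$. This encodes reflection at $\partial\Omega$. We always assume that $\fin\in L^2(\pi)$ is symmetric, with $\int\fin\pi=1$ and $\inf\fin>0$. If $\nabla V\in L^2_TL^\infty$, then (\ref{weak}) has a unique solution $f_V$; see Theorem \ref{thm:reg}.

We use the coordinates $x=x_1$ and $y=(x_2-x_1,\dots,x_n-x_1)$. In them $\pi=\pi(y)$, and $\nabla_x$ becomes $D=\sum_i\nabla_i$. Let $\cH^j$ be the space with norm
\[
\|f\|_j^2=\int\|f(\cdot,y)\|^2_{H^j}\,\pi(y)dy=\sum_{|\alpha|\le j}\|D^\alpha f\|_{L^2(\pi)}^2 .
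\]
This norm is invariant under permutations, and it asks for no smoothness in the relative positions. Gibbs states $\fin\propto e^{-\hat W}$ in a smooth potential $W$ belong to every $\cH^j$. Define
\[
Rf(x)=\int f(x,y)\pi(y)dy,\qquad Ff=-\sum_{i=2}^nR(\nabla_if),\qquad\rho_V=Rf_V .
\]
Then $\|Rf\|_{H^j}\le\|f\|_j$ and $R(\nabla_1f)=\nabla Rf+Ff$. Taking test functions of $x_1$ alone in (\ref{weak}) gives
\begin{equation}\label{bbgky}
\partial_t\rho_V=\Delta\rho_V+\nabla\cdot(\rho_V\nabla V+Ff_V).
\end{equation}
If $U$ is Lipschitz, integration by parts gives $Ff=R(f\nabla_1U)$, as in (\ref{bbgky0}).

\subsection{Recovering the potential}

The reference potential $V_0$ will satisfy one of two hypotheses:
\begin{itemize}
\item[(L)] $\fin$ is bounded, and $V_0$ is $M$-Lipschitz on $[0,T]\times\T^d$;
\item[(S)] $\fin\in\cH^k$ and $\|\nabla V_0\|_{L^2_TH^k}\le M$.
\end{itemize}

\begin{theorem}\label{thm:stab}
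Suppose that either
\begin{itemize}
\item[(i)] $j=0$, one of (L) and (S) holds, and $\|\nabla V\|_{L^2_TL^\infty}\le M$; or
\item[(ii)] $j=k$, (S) holds, and $\|\nabla V\|_{L^2_TH^k}\le M$.
\end{itemize}
Then there is $C=C(\pi,\fin,k,T,M)$ such that for all $0<t\le T$,
\begin{equation}\label{bilip}
C^{-1}\|\rho_V-\rho_{V_0}\|_{\cY^j_t}\le\|\nabla(V-V_0)\|_{L^2_tH^j}\le C\|\rho_V-\rho_{V_0}\|_{\cY^j_t}.
\end{equation}
In particular, if $\rho_V=\rho_{V_0}$ on $[0,t]$, then $V=V_0$ almost everywhere on $[0,t]\times\T^d$.
\end{theorem}

Under (S) neither potential needs to be continuous in time. The estimate is causal, since only data up to time $t$ are used. Its proof also bounds $\|Ff_V-Ff_{V_0}\|_{L^2_tH^j}$ by the right-hand side of (\ref{bilip}). So the exact closure of (\ref{bbgky}) exists and is Lipschitz in the past of the density. For $j=0$, the norm on the data is the one appearing in \cite[Theorem 2]{NPR25}.

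\subsection{Which densities occur}

Let $\fin\in\cH^k$. By Theorem \ref{thm:reg}, every $\rho_V$ with $V\in\cV$ belongs to
\[
\cR=\Big\{\rho\in\cY^k_T:\ \rho(0)=R\fin,\ \ \int\rho(t,x)dx=1\text{ for all }t,\ \ \min\rho>0\Big\}.
\]
Locally in time, there is no further restriction.

\begin{theorem}\label{thm:ex}
Let $\fin\in\cH^k$.
\begin{itemize}
\item[(i)] For each $\rho\in\cR$, exactly one of the following holds. Either $\rho=\rho_V$ for a unique $V\in\cV$, and we call $\rho$ \emph{representable}. Or there are $T^*\in(0,T]$ and a unique $V\in L^2_{loc}([0,T^*);H^{k+1})$ with $\rho_V=\rho$ on $[0,T^*)$ and
\begin{equation}\label{blow}
\int_0^{T^*}\|\nabla V(t)\|_{H^k}^2dt=\infty .
\end{equation}
\item[(ii)] The map $V\mapsto\rho_V$ is a homeomorphism from $\cV$ onto an open subset of $\cR$.
\end{itemize}
\end{theorem}

\begin{example}[Hard spheres]\label{ex:hs}
Let $\pi$ be constant on $\Omega=\{X:|x_i-x_l|>\sigma\text{ for all }i\ne l\}$. A ball $B$ of diameter $\sigma$ contains at most one centre, so $\int_B\rho_V(t)\le1/n$ for every $V$ and $t$. Many smooth paths in $\cR$ violate this bound at some time. For them, Theorem \ref{thm:ex} provides a potential for a while, and then (\ref{blow}) occurs. The second alternative therefore cannot be removed.
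\end{example}

\begin{remark}[Currents]
Power functional theory allows a general force field $a$ in place of $\nabla V$ and also prescribes the current $J=-(\nabla\rho+\rho a+Ff)$. The proofs below give uniqueness and local existence of $a\in L^2H^k$ for $\rho\in\cR$ and $J\in L^2_TH^k$ with $\partial_t\rho+\nabla\cdot J=0$. One replaces the elliptic inversion by division by $\rho$.
\end{remark}

\subsection{Long time horizons and the whole space}

For $\rho\in\cR$, let $V_*$ be the potential that produces $\rho$ without interaction:
\begin{equation}\label{ideal}
\nabla\cdot(\rho\nabla V_*)=\partial_t\rho-\Delta\rho .
\end{equation}

\begin{theorem}\label{thm:glob}
\leavevmode
\begin{itemize}
\item[(i)] (Bounded forces.) Let $\pi\propto e^{-U}$ with $U$ Lipschitz, and let $\fin\in\cH^k$ be H\"older continuous. Then every $\rho\in\cR\cap C^\infty([0,T]\times\T^d)$ is representable.
\item[(ii)] (Dilute systems.) Let $d\ge2$ and $U=\sum_{i<l}w(x_i-x_l)$, where $0\le w\le\infty$ and $w(x)=0$ for $|x|>\sigma$. Given $M$, there are $\sigma_0,C>0$, depending only on $n,d,k,T,M$, with the following property. If $\sigma\le\sigma_0$, $\|\fin\|_k\le M$, and $\rho\in\cR$ satisfies $\|\rho\|_{\cY^k_T}\le M$ and $\rho\ge1/M$, then $\rho$ is representable and
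\[
\|\nabla(V-V_*)\|_{L^2_TH^k}\le C\sigma^{d/2}.
\]
\item[(iii)] (Slow driving.) Suppose that $\mathrm{Var}_\pi(\psi)\le C_P\|\nabla\psi\|_0^2$ on $H^1(\pi)$. Let $W$ be bounded and smooth on $[0,\infty)\times\T^d$ with all derivatives bounded. Put $\gamma_s=e^{-\hat W(s)}/\int e^{-\hat W(s)}\pi$ and $\fin=\gamma_0$. For all small $\eps>0$, the path $\rho(t)=R\gamma_{\eps t}$ is representable on every interval $[0,T]$, and
\[
\sup_{t\ge0}\int_t^{t+1}\|\nabla V(s)-\nabla W(\eps s)\|_{H^k}^2ds\le C\eps^2 .
\]
\end{itemize}
\end{theorem}

Part (ii) complements Example \ref{ex:hs}: hard spheres that are small enough can follow a prescribed density over the whole time horizon. Part (iii) makes no assumption on the packing beyond the Poincar\'e inequality.

Finally, consider on $\R^{dn}$ the stochastic differential equation
\begin{equation}\label{sde}
dX_t=-\nabla(U+\hat V)(t,X_t)\,dt+\sqrt2\,dB_t ,
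\end{equation}
where the law of $X_0$ is fixed, symmetric and has finite second moment. We let $\rho_V(t)$ be the law of the first particle.

\begin{theorem}\label{thm:Rd}
Let $U$ be symmetric and Lipschitz. Let $V,V_0$ be Borel and locally Lipschitz in $x$, with $|\nabla V|+|\nabla V_0|\le M(1+|x|)$. If $\rho_V=\rho_{V_0}$ on $[0,T]$, then $\nabla V=\nabla V_0$ almost everywhere on $[0,T]\times\R^d$.
\end{theorem}

Here the initial law may be singular, and no lower bound on the density is needed.

\section{Proofs}

The forward estimates used below are collected in Section \ref{sec:reg}.

\subsection{Proof of Theorem \ref{thm:stab}: stability estimate}

We first show that the internal force is a term of lower order.

\begin{lemma}\label{lem:force}
For every $\eta>0$ there is $C_\eta=C_\eta(\pi)$ such that, for $j\in\{0,k\}$ and all $f$ with $f,\nabla f\in\cH^j$,
\[
\|Ff\|_{H^j}\le\eta\|\nabla f\|_j+C_\eta\|f\|_j .
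\]
\end{lemma}

\begin{proof}
Let $\mathsf H$ and $\mathsf H^1$ be the spaces $L^2(\pi)$ and $H^1(\pi)$ of functions of $y$ alone. For a coordinate vector $e\in\R^d$, put
\begin{equation}\label{ell}
\ell_e(g)=-\sum_{i=2}^n\int e\cdot\nabla_{y_i}g(y)\,\pi(y)dy .
\end{equation}
This is a bounded functional on $\mathsf H^1$. Since $\nabla_{y_i}=\nabla_i$ for $i\ge2$, we have $e\cdot Ff(x)=\ell_e(f(x,\cdot))$ for almost every $x$.

The embedding $\mathsf H^1\to\mathsf H$ is injective, so its adjoint has dense range. Given $\eta'>0$, there is therefore $z\in\mathsf H$ such that $\ell_e-\langle z,\cdot\rangle_{\mathsf H}$ has norm at most $\eta'$ on $\mathsf H^1$. Hence
\[
|\ell_e(g)|\le\eta'\|\nabla_yg\|_{\mathsf H}+(\eta'+\|z\|_{\mathsf H})\|g\|_{\mathsf H}.
\]
As $\ell_e$ does not depend on $x$, we have $\partial^\alpha Ff=FD^\alpha f$. Apply the last inequality to $g=D^\alpha f(x,\cdot)$, square, integrate in $x$, and sum over $e$ and $|\alpha|\le j$. Taking $\eta'$ small gives the claim.
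\end{proof}

Write $L_\rho v=\nabla\cdot(\rho\nabla v)$, acting on functions of mean zero.

\begin{lemma}\label{lem:ell}
Let $\rho\ge\lambda>0$ be bounded, and let $h$ have mean zero. Then $\|\nabla L_\rho^{-1}h\|_{L^2}\le C\|h\|_{H^{-1}}$ with $C=C(d,\lambda)$. If also $\|\rho\|_{H^k}\le K$, then $\|\nabla L_\rho^{-1}h\|_{H^k}\le C\|h\|_{H^{k-1}}$ with $C=C(d,k,\lambda,K)$.
\end{lemma}

\begin{proof}
The first claim is the Lax-Milgram lemma. For the second we may assume, by mollification, that $\rho$ and $h$ are smooth. Let $v=L_\rho^{-1}h$ and $|\alpha|\le k$. Apply $\partial^\alpha$ to the equation and test with $\partial^\alpha v$ to get
\[
\lambda\|\partial^\alpha\nabla v\|_{L^2}\le C\|h\|_{H^{k-1}}+\|[\partial^\alpha,\rho]\nabla v\|_{L^2}.
\]
The commutator is a sum of products $\partial^\beta\rho\,\partial^{\alpha-\beta}\nabla v$ with $|\beta|\ge1$. Since $k-1/4>d/2$, multiplication maps $H^{k-|\beta|}\times H^{|\beta|-1/4}$ continuously into $L^2$. So the commutator is bounded by $CK\|\nabla v\|_{H^{k-1/4}}$. Interpolate this norm between $H^k$ and $L^2$, absorb the first part, and use the first claim.
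\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Set $v=V-V_0$, $u=f_V-f_{V_0}$ and $r=Ru$. Let $A(t)=\|\nabla V(t)\|_{L^\infty}$ if $j=0$, and $A(t)=\|\nabla V(t)\|_{H^k}$ if $j=k$, so that $\int_0^TA^2\le M^2$. By Theorem \ref{thm:reg}, $\rho_{V_0}$ is bounded above and away from zero. Moreover $f_{V_0}$ is bounded in $L^\infty$ under (L) and in $\cH^k$ under (S), uniformly in time.

\smallskip
\emph{Step 1: The forward estimate.} The function $u$ solves (\ref{lin}) with $u(0)=0$, $S=0$ and $G=u\nabla\hat V+f_{V_0}\nabla\hat v$. Lemmas \ref{lem:lin} and \ref{lem:prod} give
\begin{equation}\label{fwd}
\frac{d}{dt}\|u\|_j^2+\|\nabla u\|_j^2\le C_1\big(A^2\|u\|_j^2+\|\nabla v\|_{H^j}^2\big).
\end{equation}
By Gronwall's inequality, the quantity
\[
E(t)=\sup_{s\le t}\|u(s)\|_j^2+\int_0^t\|\nabla u\|_j^2
\]
is at most $C\|\nabla v\|^2_{L^2_tH^j}$. Subtracting the two equations (\ref{bbgky}) yields
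\begin{equation}\label{pseudo}
L_{\rho_{V_0}}v=\partial_tr-\Delta r-\nabla\cdot(r\nabla V)-\nabla\cdot Fu .
\end{equation}
We also have
\[
\|r\|_{H^{j+1}}+\|Fu\|_{H^j}\le C(\|u\|_j+\|\nabla u\|_j),\qquad\|r\nabla V\|_{H^j}\le CA\|u\|_j,
\]
and $\|\rho_{V_0}\nabla v\|_{H^j}\le C\|\nabla v\|_{H^j}$. Solving (\ref{pseudo}) for $\partial_tr$ now gives the first inequality in (\ref{bilip}).

\smallskip
\emph{Step 2: Inversion and absorption.} Let $m(t)=\|\partial_tr\|_{H^{j-1}}+\|r\|_{H^{j+1}}$. Apply Lemma \ref{lem:ell} to (\ref{pseudo}), and then Lemma \ref{lem:force}. For almost every $t$ and every $\eta>0$,
\begin{equation}\label{inv}
\|\nabla v\|_{H^j}^2\le C_2\big(m^2+(A^2+C_\eta^2)\|u\|_j^2+\eta^2\|\nabla u\|_j^2\big),
\end{equation}
where $C_2$ does not depend on $\eta$. Fix $\eta$ with $C_1C_2\eta^2\le1/2$ and insert (\ref{inv}) into (\ref{fwd}):
\[
\frac{d}{dt}\|u\|_j^2+\frac12\|\nabla u\|_j^2\le C(1+A^2)\|u\|_j^2+Cm^2 .
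\]
Gronwall's inequality gives $E(t)\le C\int_0^tm^2$. Integrating (\ref{inv}) over $[0,t]$ proves the second inequality in (\ref{bilip}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}: construction of the potential}

\emph{Step 1: A fixed point on short intervals.} Let $\rho\in\cR$. Lemma \ref{lem:ell} applies to $\rho(t)$ uniformly in $t$, so (\ref{ideal}) defines $V_*\in\cV$. Guided by (\ref{bbgky}), we set
\begin{equation}\label{feedback}
V[f]=V_*-L_\rho^{-1}\nabla\cdot Ff .
\end{equation}
Let $\mathcal X$ be the Banach space of $f\in C([0,\tau];\cH^k)$ for which
\[
\|f\|_{\mathcal X}^2=\sup_{t\le\tau}\|f\|_k^2+\int_0^\tau\|\nabla f\|_k^2<\infty,
\]
and let $\mathcal B$ be its closed ball of radius $b=2\|\fin\|_k$. By Lemmas \ref{lem:force} and \ref{lem:ell},
\[
\|\nabla(V[f]-V[f'])\|_{L^2_\tau H^k}\le\kappa\|f-f'\|_{\mathcal X},\qquad\kappa=C(\eta+C_\eta\sqrt\tau).
\]
Taking $f'=0$ shows that on $\mathcal B$,
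\[
\|\nabla V[f]\|_{L^2_\tau H^k}\le\omega:=\|\nabla V_*\|_{L^2_\tau H^k}+\kappa b .
\]
Let $\Gamma f$ solve (\ref{lin}) with initial value $\fin$, $S=0$ and $G=f\nabla\widehat{V[f]}$. Let $C_3$ be the constant in (\ref{p1}). For $f,f'\in\mathcal B$, Lemma \ref{lem:lin} gives
\[
\|\Gamma f\|_{\mathcal X}\le\sqrt2\,(b/2+C_3\omega b),\qquad
\|\Gamma f-\Gamma f'\|_{\mathcal X}\le\sqrt2\,C_3(\omega+\kappa b)\|f-f'\|_{\mathcal X}.
\]
Choose first $\eta$ and then $\tau$ so small that $C_3\omega\le1/5$. Then $\Gamma$ is a contraction of $\mathcal B$. Its fixed point is $f=f_V$, where $V=V[f]$.

\smallskip
\emph{Step 2: The fixed point has the prescribed density.} By (\ref{ideal}) and (\ref{feedback}),
\[
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla V+Ff).
\]
Comparing with (\ref{bbgky}), we see that $r=\rho_V-\rho$ solves $\partial_tr=\Delta r+\nabla\cdot(r\nabla V)$ with $r(0)=0$. Hence $\frac{d}{dt}\|r\|_{L^2}^2\le\|\nabla V\|_{L^\infty}^2\|r\|_{L^2}^2$, and $r=0$.

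\smallskip
\emph{Step 3: Continuation.} Steps 1 and 2 can be restarted at any time $t_0<T$ from a state $f(t_0)\in\cH^k$ with $Rf(t_0)=\rho(t_0)$. Since $\|\nabla V_*\|_{H^k}^2$ is integrable, the step length $\tau$ depends only on $\pi$, $\rho$ and an upper bound for $\|f(t_0)\|_k$.

By Theorem \ref{thm:stab}, any two potentials producing $\rho$ agree on their common interval. Let $T^*$ be the supremum of the times up to which such a potential exists. If the integral in (\ref{blow}) is finite, Theorem \ref{thm:reg} bounds $\|f\|_k$ on $[0,T^*)$. Restarting close to $T^*$ then either passes $T^*$, which is impossible, or reaches $T$, in which case $\rho$ is representable. This proves (i).

\smallskip
\emph{Step 4: Openness.} The map $V\mapsto\rho_V$ is continuous and injective by Theorem \ref{thm:stab}. Fix $V_0\in\cV$, and let $C$ be the constant in (\ref{bilip}) for $j=k$ and $M=\|\nabla V_0\|_{L^2_TH^k}+1$. Let $\rho\in\cR$ satisfy $\|\rho-\rho_{V_0}\|_{\cY^k_T}<1/C$, and let $V$ be its potential from (i).

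Suppose that $\|\nabla(V-V_0)\|_{L^2_tH^k}=1$ for some $t$. Replacing $V$ by $V_0$ after time $t$ and applying (\ref{bilip}) on $[0,t]$ gives a contradiction. So this norm stays below $1$, and (\ref{blow}) cannot occur. Thus $\rho$ is representable, and (\ref{bilip}) shows that the inverse map is continuous at $\rho_{V_0}$. \qed

\subsection{Proof of Theorem \ref{thm:glob}: absence of breakdown}

In each part, $V$ is the maximal potential from Theorem \ref{thm:ex} and $f=f_V$. Then $V=V[f]$ by (\ref{bbgky}), and we must exclude (\ref{blow}).

\begin{proof}[Proof of (i)]
Here $Ff=R(f\nabla_1U)$, and $\nabla_1U$ is a bounded function of $y$. Since $f\ge0$ and $Rf=\rho$,
\begin{equation}\label{Fb}
|Ff|\le C\rho,\qquad\|Ff\|_{H^k}\le C\|f\|_k .
\end{equation}
As $\rho$ is smooth, so is $V_*$. By the Calder\'on-Zygmund and Schauder estimates, $\nabla L_\rho^{-1}\nabla\cdot$ is bounded on $L^q$ for $1<q<\infty$ and on $C^\theta$ for $0<\theta<1$, uniformly in $t$. In particular, $\nabla V(t)$ is bounded in each $L^q$ on $[0,T^*)$.

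Choose $\theta\in(0,1)$ with $\fin\in C^\theta$. Then choose $q$ so large that $\beta=(1+\theta)/2+dn/(2q)<1$. On $\T^{dn}$ we have $\|\nabla e^{t\Delta}g\|_{C^\theta}\le Ct^{-\beta}\|g\|_{L^q}$ for $t\le T$. Hence Picard iteration solves the linear equation
\[
P(t)=e^{t\Delta}(\fin\pi)+\int_0^t\nabla\cdot e^{(t-s)\Delta}\big(P\,\nabla(U+\hat V)\big)(s)\,ds
\]
in $L^\infty([0,T^*);C^\theta)$. The function $P/\pi$ solves (\ref{weak}) on compact subintervals, so it equals $f$. Therefore $f$ is uniformly bounded, and
\[
Ff(x)=\int P(x,y)\nabla_1U(y)dy
\]
is bounded in $C^\theta$. It follows that $\nabla V$ is uniformly bounded.

By (\ref{Fb}) and Lemma \ref{lem:ell}, $\|\nabla V\|_{H^k}\le C(1+\|f\|_k)$. Lemma \ref{lem:lin} and (\ref{p2}) now give $\frac d{dt}\|f\|_k^2\le C(1+\|f\|_k^2)$. So $\|f\|_k$ and $\|\nabla V\|_{H^k}$ are bounded on $[0,T^*)$.
\end{proof}

\begin{proof}[Proof of (ii)]
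\emph{Step 1: The internal force is small.} We claim that for small $\sigma$,
\begin{equation}\label{small}
\|Ff\|_{H^k}\le C(n,d)\,\sigma^{d/2}\|\nabla f\|_k .
\end{equation}
The idea is to let the first particle flow around the others.

Fix $x_2,\dots,x_n$ and start from the balls $B(x_i,2\sigma)$, $i\ge2$. Whenever two balls $B(c,r)$ and $B(c',r')$ with $r\ge r'$ have intersecting doubles, replace them by $B(c,5r)$, which contains both. After fewer than $n$ steps we obtain balls $B(c_l,r_l)$ that cover the original ones, have disjoint doubles, and satisfy $r_l\le2\cdot5^n\sigma$. With a fixed order of merging they depend measurably on $x_2,\dots,x_n$.

Let $e$ be a coordinate vector. As $d\ge2$, there is a smooth divergence-free field $\zeta$, supported in $B(0,2)$, that equals $e$ on $B(0,1)$. For $e=e_1$ one can take $\zeta=e_1\partial_2(\chi\xi_2)-e_2\partial_1(\chi\xi_2)$, where $\chi(\xi)$ is a cut-off. Put
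\[
z(X)=e-\sum_l\zeta\big((x_1-c_l)/r_l\big).
\]
As a function of $x_1$, this field is smooth and divergence free. It is compactly supported in $\{x_1:|x_1-x_i|>\sigma\text{ for all }i\ge2\}$, and on that set $\pi$ does not depend on $x_1$. Hence $\int z\cdot\nabla_1g\;\pi=0$ for all $g\in H^1(\pi)$.

If $g$ depends on $y$ alone, then $\nabla_1g=-\sum_{i\ge2}\nabla_{y_i}g$. The functional (\ref{ell}) is therefore
\[
\ell_e(g)=\int e\cdot\nabla_1g\;\pi=\int(e-z)\cdot\nabla_1g\;\pi .
\]
The field $e-z$ is bounded and is supported on a set of volume at most $C\sigma^d$. For small $\sigma$ we have $\int e^{-U}\ge1/2$, and so $\pi\le2$. Thus $|\ell_e(g)|\le C\sigma^{d/2}\|\nabla_yg\|_{\mathsf H}$, and (\ref{small}) follows as in Lemma \ref{lem:force}.

\smallskip
\emph{Step 2: A priori bound.} The constants in Lemmas \ref{lem:ell}, \ref{lem:lin} and \ref{lem:prod} do not depend on $\pi$. By (\ref{feedback}) and (\ref{small}),
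\begin{equation}\label{dil}
\|\nabla(V-V_*)\|_{H^k}\le C\sigma^{d/2}\|\nabla f\|_k ,
\end{equation}
and hence
\[
\frac d{dt}\|f\|_k^2+\|\nabla f\|_k^2\le C_4\|f\|_k^2\big(\|\nabla V_*\|_{H^k}^2+\sigma^d\|\nabla f\|_k^2\big).
\]
Let $K=M^2\exp(C_4\|\nabla V_*\|^2_{L^2_TH^k})$, which is bounded in terms of $n,d,k,T,M$. Suppose $4C_4K\sigma^d\le1$. As long as $\|f\|_k^2\le2K$, Gronwall's inequality gives
\[
\|f(t)\|_k^2+\frac12\int_0^t\|\nabla f\|_k^2\le K .
\]
By continuity this holds on all of $[0,T^*)$. Now (\ref{dil}) excludes (\ref{blow}) and gives the stated bound.
\end{proof}

\begin{proof}[Proof of (iii)]
All constants below are independent of $t$, $T$ and $\eps$. Write $\gamma$, $\dot\gamma$ and $W$ for the values of $\gamma_s$, $\partial_s\gamma_s$ and $W(s)$ at $s=\eps t$. These functions and $1/\gamma$ are bounded, together with all their derivatives. Put $u=f-\gamma$ and $v=V-W$. Then $u$ is symmetric, $u(0)=0$ and $Ru=0$.

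Since $\nabla\gamma+\gamma\nabla\hat W=0$, the function $u$ solves (\ref{lin}) with $G=u\nabla\hat W+f\nabla\hat v$ and $S=-\eps\dot\gamma$. Test functions of $x_1$ alone give $L_\rho v=\eps R\dot\gamma-\nabla\cdot Fu$. By Lemmas \ref{lem:force} and \ref{lem:ell}, for $j\in\{0,k\}$ and every $\eta>0$,
\begin{equation}\label{vslow}
\|\nabla v\|_{H^j}\le C\eps+\eta\|\nabla u\|_j+C_\eta\|u\|_j .
\end{equation}
We work on an interval on which $\|u\|_k\le\delta$, where $\delta\le1$ is chosen below.

\smallskip
\emph{Step 1: The $L^2$ norm.} Let $\xi=u/\gamma+\hat v$ and $E=\int u^2\gamma^{-1}\pi$. Then
\begin{equation}\label{flux}
\nabla u+G=\gamma\nabla\xi+u\nabla\hat v .
\end{equation}
Since $Ru=0$, the function $u$ is orthogonal in $L^2(\pi)$ to $\hat v$ and to constants. So $E=\int u(\xi-c)\pi$ for every constant $c$, and the Poincar\'e inequality gives $\|u\|_0\le C\|\nabla\xi\|_0$.

By (\ref{flux}), $\nabla u=\gamma\nabla\xi-u\nabla\hat W-\gamma\nabla\hat v$. Inserting this into (\ref{vslow}) with $j=0$ and $\eta$ small, we find
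\[
\|\nabla v\|_{L^2}\le C(\eps+\|\nabla\xi\|_0).
\]
Now test the equation for $u$ with $\xi$. Since $\langle\partial_tu,\hat v\rangle=0$, we obtain
\[
\frac12\frac{dE}{dt}+\int\gamma|\nabla\xi|^2\pi=-\frac\eps2\int\dot\gamma\,\frac{u^2}{\gamma^2}\,\pi-\eps\int\dot\gamma\,\xi\,\pi-\int u\nabla\hat v\cdot\nabla\xi\;\pi .
\]
We have $\int\dot\gamma\pi=0$. By the Poincar\'e inequality and (\ref{p3}), the right-hand side is at most
\[
C\eps\|\nabla\xi\|_0^2+C\eps\|\nabla\xi\|_0+C\delta(\eps+\|\nabla\xi\|_0)\|\nabla\xi\|_0 .
\]
For small $\delta$ and $\eps$ it follows that $dE/dt+cE\le C\eps^2$ with $c>0$. Hence $\|u\|_0\le C\eps$.

\smallskip
\emph{Step 2: The $\cH^k$ norm.} By (\ref{p1}), $\|G\|_k\le C(\|u\|_k+\|\nabla v\|_{H^k})$. Lemma \ref{lem:lin} and (\ref{vslow}) with $\eta$ small give
\[
\frac d{dt}\|u\|_k^2+\frac12\|\nabla u\|_k^2\le C\eps^2+C\|u\|_k^2 .
\]
Fourier series in $x$ show that $\|u\|_k\le\eta\|\nabla u\|_k+C_\eta\|u\|_0$ for every $\eta>0$. Combining this with Step 1,
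\[
\frac d{dt}\|u\|_k^2+\|u\|_k^2+\frac14\|\nabla u\|_k^2\le C\eps^2 .
\]
So $\|u\|_k\le C\eps$, which is less than $\delta$ for small $\eps$. By continuity the bound holds on the whole interval of existence. Integrating the last display over intervals of length at most one and using (\ref{vslow}) gives the stated estimate, which excludes (\ref{blow}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:Rd}: bounded forces on $\R^d$}

We combine the elliptic inversion with a relative entropy bound, as in \cite{NPR25}. The use of Pinsker's inequality for conditional expectations follows \cite{L23,CLP23}.

The drifts in (\ref{sde}) have linear growth. By Girsanov's theorem \cite[Section 5.3]{KS91}, both equations have unique weak solutions, whose laws are equivalent to that of $X_0+\sqrt2B$. Their time marginals $P_t$ and $P^0_t$ are symmetric, have bounded second moments, and have almost everywhere positive densities for $t>0$.

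Let $\rho$ be the common one-body density. Put $v=V-V_0$ and $m(t)=\int|\nabla v|^2\rho(t)$, a bounded function of $t$. The relative entropy $H(P_t|P_t^0)$ is at most that of the path laws up to time $t$. Girsanov's formula therefore gives
\begin{equation}\label{gir}
H(P_t|P^0_t)\le\frac n4\int_0^tm(s)ds .
\end{equation}

Let $b(t,x)$ and $b^0(t,x)$ be the conditional expectations of $\nabla_1U$ given $x_1=x$ under $P_t$ and $P^0_t$. Apply It\^o's formula to test functions of $x_1$ and subtract the two results. Using a countable dense family of test functions, we find that for almost every $t$,
\[
\int\nabla h\cdot\nabla v\;\rho=-\int\nabla h\cdot(b-b^0)\,\rho\qquad\text{for all }h\in C_c^\infty(\R^d).
\]
At each such $t$ we have $|v|\le C(1+|x|^2)$ and $|\nabla v|\le M(1+|x|)$. Cutting off and mollifying $v$ thus gives test functions $h$ with $\nabla h\to\nabla v$ in $L^2(\rho)$. Hence $m(t)\le\int|b-b^0|^2\rho$.

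By Pinsker's inequality and the chain rule for relative entropy,
\[
m(t)\le2\|\nabla U\|_{L^\infty}^2\int H\big(P_t(\cdot|x)\,\big|\,P^0_t(\cdot|x)\big)\rho(t,x)dx=2\|\nabla U\|_{L^\infty}^2H(P_t|P^0_t).
\]
Together with (\ref{gir}) and Gronwall's inequality, this shows that $m=0$ almost everywhere. Since $\rho>0$ almost everywhere, the theorem follows. \qed

\subsection{Regularity properties of the Smoluchowski equation}\label{sec:reg}

We begin with the linear problem
\begin{equation}\label{lin}
\langle\partial_tu,\psi\rangle+\int(\nabla u+G)\cdot\nabla\psi\;\pi=\int S\psi\,\pi\qquad\text{for all }\psi\in H^1(\pi).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $j\in\{0,k\}$, $u(0)\in\cH^j$ and $G,S\in L^2_T\cH^j$. Then (\ref{lin}) has a unique solution with $u\in L^2_TH^1(\pi)$ and $\partial_tu\in L^2_TH^1(\pi)^*$. It satisfies $u\in C([0,T];\cH^j)$ and
\[
\frac d{dt}\|u\|_j^2+\|\nabla u\|_j^2\le\|G\|_j^2+2\|S\|_j\|u\|_j .
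\]
\end{lemma}

\begin{proof}
For $j=0$ this is the variational theory of parabolic equations \cite[Chapter 3]{LM72}, and the inequality follows by taking $\psi=u$.

Let $\Pi_K$ be the projection onto Fourier modes in $x$ of size at most $K$. Since $\pi$ does not depend on $x$, the operator $D^\alpha\Pi_K$ is bounded on $L^2(\pi)$, commutes with $\nabla$, and has adjoint $\pm D^\alpha\Pi_K$. So $D^\alpha\Pi_Ku$ solves (\ref{lin}) with correspondingly transformed data. For $|\alpha|\le j$ these data converge as $K\to\infty$, and by the case $j=0$ so do the solutions. Thus $D^\alpha u$ solves (\ref{lin}) with data $D^\alpha u(0)$, $D^\alpha G$ and $D^\alpha S$. Summing the inequalities over $\alpha$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:prod}
With constants depending only on $n,d,k$,
\begin{align}
\|f\nabla\hat v\|_k&\le C\|\nabla v\|_{H^k}\|f\|_k,\label{p1}\\
\|f\nabla\hat v\|_k&\le C\big(\|\nabla v\|_{L^\infty}\|f\|_k+\|\nabla v\|_{H^k}\|f\|_{L^\infty}\big),\label{p2}\\
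\|f\nabla\hat v\|_0&\le C\min\big(\|\nabla v\|_{L^\infty}\|f\|_0,\ \|\nabla v\|_{L^2}\|f\|_{L^\infty},\ \|\nabla v\|_{L^2}\|f\|_k\big).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
The norms are invariant under permutations, so it suffices to estimate $f\,\nabla v(x_1)$. For fixed $y$, use $H^k\hookrightarrow L^\infty$ and Moser's inequality
\[
\|gh\|_{H^k}\le C(\|g\|_{L^\infty}\|h\|_{H^k}+\|g\|_{H^k}\|h\|_{L^\infty})
\]
on $\T^d$ \cite[Chapter 13]{T11}. Then square and integrate against $\pi(y)dy$.
\end{proof}

\begin{theorem}\label{thm:reg}
If $\nabla V\in L^2_TL^\infty$, then (\ref{weak}) has a unique solution $f=f_V$. It is symmetric and nonnegative, and $\int f\pi=1$. Moreover, with $C=C(\pi,\fin,k,T,M)$:
\begin{itemize}
\item[(i)] If $V$ satisfies (L), then $C^{-1}\le f\le C$, and hence $C^{-1}\le\rho_V\le C$.
\item[(ii)] If $V$ satisfies (S), then $f\in C([0,T];\cH^k)$, $\rho_V\ge C^{-1}$, and
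\[
\sup_{t\le T}\|f\|_k+\|\nabla f\|_{L^2_T\cH^k}+\|\rho_V\|_{\cY^k_T}\le C .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Consider the map sending $f$ to the solution of (\ref{lin}) with $G=f\nabla\hat V$ and $S=0$. By Lemmas \ref{lem:lin} and \ref{lem:prod}, it is a contraction on $C(I;\cH^0)$ whenever $\int_I\|\nabla V\|_{L^\infty}^2$ is small. It is a contraction on $C(I;\cH^k)$ whenever $\int_I\|\nabla V\|_{H^k}^2$ is small. Covering $[0,T]$ by finitely many such intervals $I$ gives existence and uniqueness, and $f\in C([0,T];\cH^k)$ under (S). Symmetry follows from uniqueness, and $\psi=1$ gives conservation of mass.

Next we note a comparison principle. Suppose that the left-hand side of (\ref{weak}), with $z$ in place of $f$, is nonpositive for all $\psi\ge0$. Taking $\psi=z^+$ gives
\[
\frac d{dt}\|z^+\|_0^2\le n\|\nabla V\|_{L^\infty}^2\|z^+\|_0^2,
\]
so $z(0)\le0$ implies $z\le0$. The choice $z=-f$ shows that $f\ge0$.

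(i) The functions $g_\pm=c_\pm e^{\pm nMt-\hat V}$ satisfy $\nabla g_\pm+g_\pm\nabla\hat V=0$ and $\pm\partial_tg_\pm\ge0$. Choose $c_\pm>0$ with $g_-(0)\le\fin\le g_+(0)$. Comparison, applied to $f-g_+$ and $g_--f$, gives $g_-\le f\le g_+$.

(ii) Lemma \ref{lem:lin}, (\ref{p1}) and Gronwall's inequality give the bounds on $f$. The bound on $\|\rho_V\|_{\cY^k_T}$ then follows from $\nabla Rf=RDf$ and (\ref{bbgky}).

For the lower bound, let $p=3d+1$ and $\Phi(s)=(s+\delta)^{-p}$ for $s\ge0$, where $\delta>0$. Taking $\psi=\Phi'(f)$,
\begin{align*}
\frac d{dt}\int\Phi(f)\pi&=-\int\Phi''(f)\big(|\nabla f|^2+f\nabla\hat V\cdot\nabla f\big)\pi\\
&\le\frac14\int\Phi''(f)f^2|\nabla\hat V|^2\pi\le\frac{np(p+1)}4\|\nabla V\|_{L^\infty}^2\int\Phi(f)\pi .
\end{align*}
Use Gronwall's inequality and $\inf\fin>0$, and let $\delta\to0$. With Jensen's inequality in $y$, this gives
\[
\int\rho_V(t)^{-p}dx\le\int f(t)^{-p}\pi\le C .
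\]
Since $H^k\hookrightarrow C^{1/3}$, the functions $\rho_V(t)$ are uniformly H\"older continuous. If $\rho_V(t,x_0)\le\mu$ for some $\mu\in(0,1]$, then $\rho_V(t)\le2\mu$ on a ball of radius $c\mu^3$ about $x_0$. Hence $\int\rho_V(t)^{-p}\ge c'\mu^{3d-p}=c'/\mu$, which bounds $\mu$ from below.
\end{proof}

\end{document}
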